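\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\title{The Smallest Ramsey Number of a Graph with $m$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the smallest Ramsey number of a graph with $m$ edges is
\[\frac{m}{\log_2 m - \log_2 \log_2 m + O(\log \log \log m)},\]
and we find its asymptotic value for every fixed number of colours.
\end{abstract}

\section{Introduction}

For a graph $H$ without isolated vertices, the Ramsey number $r_q(H)$ is the
least $n$ for which every $q$-colouring of the edges of $K_n$ contains a
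monochromatic copy of $H$. We write $r(H)$ for $r_2(H)$, and all logarithms
are to the base $2$.

Harary asked how large and how small $r(H)$ can be when only the number of
edges of $H$ is prescribed (see \cite{EFRS87}). At the upper end, Sudakov
\cite{S11} proved the conjecture of Erd\H{o}s that a graph with $m$ edges has
Ramsey number at most $2^{O(\sqrt m)}$. Our concern is with the lower end,
that is, with
\[\rho_q(m) = \min \{ r_q(H) : e(H) = m\}\]
and particularly with $\rho(m) = \rho_2(m)$. Erd\H{o}s, Faudree, Rousseau and
Schelp \cite{EFRS87} found the order of magnitude of this function, showing
that there are positive constants $c$ and $C$ with
\[c \, \frac{m}{\log m} \leq \rho(m) \leq C \, \frac{m}{\log m}.\]
We are not aware of any later improvement on these bounds. The closest
related work is that of Linial, Saks and S\'{o}s \cite{LSS83} on the
corresponding question for tournaments. By tiling with complete bipartite
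graphs, they showed that the largest digraph contained in every tournament on
$n$ vertices has $n \log n - O(n \log \log n)$ edges.

We determine both the leading constant and the second term of $\rho(m)$.

\begin{theorem}\label{main}
As $m$ tends to infinity,
\[\rho(m) = \frac{m}{\log m - \log \log m + O(\log \log \log m)}.\]
\end{theorem}

The third term is left open: we have not been able to decide whether the
error may be replaced by $O(1)$.

With more colours a new constant appears. Let $c_q$ be the least value of
\[\max_{1 \leq i \leq q} \mathbb{P}(i \in A)\]
over all random subsets $A$ of $\{1, \dots, q\}$ whose possible values are
non-empty and pairwise intersecting. It is easy to check that $c_2 = 1$ and
$c_3 = 2/3$, while $c_q = (1+o(1))/\sqrt q$ for large $q$. These numbers are
familiar from the problem of covering pairs by $q$ sets (see \cite{F90}).

\begin{theorem}\label{many}
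For each fixed $q \geq 2$,
\[\rho_q(m) = \left( \frac{\log q}{c_q} + o(1) \right) \frac{m}{\log m}.\]
\end{theorem}

\section{A Sketch of the Argument}

It is more natural to fix the number of vertices being coloured and to ask
for as many edges as possible. Let $f_q(n)$ be the largest number of edges in
a graph $H$ with $r_q(H) \leq n$, and put $f(n) = f_2(n)$. Deleting an edge
cannot increase a Ramsey number, so $\rho_q(m)$ is the least $n$ with
$f_q(n) \geq m$. What we shall actually prove is the following.

\begin{theorem}\label{inverse}
There is a constant $C$ such that, for all large $n$,
\[n \log n - C n \log \log \log n \leq f(n) \leq \log n! + 1.\]
\end{theorem}

The upper bound is Erd\H{o}s's random colouring argument \cite{E47}. If $H$
has $v$ vertices, then a uniformly random $q$-colouring of $K_n$ contains on
average $n(n-1) \cdots (n-v+1) \, q^{1 - e(H)}$ labelled monochromatic copies
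of $H$. Hence $r_q(H) \leq n$ implies
\begin{equation}\label{count}
e(H) \leq 1 + \log_q \big( n(n-1) \cdots (n-v+1) \big).
\end{equation}

The rest of this section is informal. For the lower bound we need a single
graph $H$, on nearly $n$ vertices and with nearly $\log n$ edges per vertex,
which occurs in every two-colouring. A colouring of Burr, Erd\H{o}s and
Spencer \cite{BES75} tells us what shape it must have. Suppose that $H$ has
$v$ vertices and that its smallest vertex cover has size $\tau$. Take a red
$K_{v-1}$, add $\tau - 1$ new vertices, and colour all edges meeting them
blue. There is no monochromatic $H$, so $r(H) \geq v + \tau - 1$. By
\eqref{count}, each vertex of $K_n$ which $H$ fails to use costs about
$\log n$ edges. So $H$ should consist of a small set of \emph{hubs}, not many
more than $n/\log n$ of them, together with an independent set of
\emph{leaves}, each joined to about $\log n$ hubs.

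The obvious candidate is a disjoint union of copies of $K_{a,b}$. The theorem
of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54} allows
$a \approx \log (n/b)$, and to keep the hubs few we need $b$ to be about
$\log^2 n$. This is enough for the leading term, but each leaf falls short of
$\log n$ by about $2 \log \log n$, which spoils the second term. The loss
comes from having many leaves with identical neighbourhoods.

We therefore use a product. There will be groups of hubs $A_1, \dots, A_k$
and $B_1, \dots, B_s$, and for each pair $(i,j)$ a small \emph{cell} of
leaves joined to $A_i \cup B_j$. Cells have only $O((\log \log n)^2)$
vertices, and the logarithm of this quantity is our error term. The
difficulty is that $A_i \cup B_j$ now has far fewer common neighbours than
there are leaves, so it is not clear that the cells can be kept disjoint. We
try to choose them greedily, for every one of a large number of choices of
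$A_1, \dots, A_k$. If every attempt fails, then the vertices already used
must be blocking the later choices much more often than they would in a
random graph. Counting these collisions reveals a large part of the graph
which is much denser than it should be, and there the whole product can be
embedded with room to spare.

It remains to ensure that all the copies have the same colour. We do this
with the minimax theorem, which for any two sets of vertices lets one of them
supply hubs for the other.

The next section collects these facts about densities. The product graph is
embedded in Section 4, and in Section 5 we deduce the theorems.

\section{The Density Conditions}

Throughout this section $V$ is the vertex set of a coloured $K_n$. It is
convenient to give every pair $(x,x)$ the first colour, so that all ordered
pairs are coloured. This will never affect an embedding, since hubs and
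leaves are always drawn from disjoint sets.

\begin{definition}
If $\nu$ is a probability distribution on $V$, the \emph{density}
$d_i(x, \nu)$ of a vertex $x$ in colour $i$ is the $\nu$-measure of the set
of $y$ for which $(x,y)$ has colour $i$. A \emph{weighting} of a non-empty
set $Y$ is a probability distribution $\nu$ on $Y$ with $\nu(y) \leq 2/|Y|$
for all $y$. In a red/blue colouring, $x$ is a \emph{red support} of $\nu$ if
its red density is at least $1/2$, and similarly for blue.
\end{definition}

We use von Neumann's minimax theorem \cite{N28} in the following form: a
bilinear function on the product of two non-empty polytopes has a saddle
point.

\begin{lemma}\label{minimax}
Let $R$ and $B$ be non-empty sets of vertices in a red/blue colouring. Then
either some weighting of $R$ has at least $|B|/2$ red supports in $B$, or
some weighting of $B$ has at least $|R|/2$ blue supports in $R$.
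\end{lemma}

\begin{proof}
For weightings $\nu$ of $R$ and $\mu$ of $B$, let $\phi(\nu, \mu)$ be the
probability that $(x,y)$ is red when $x$ and $y$ are drawn independently from
$\nu$ and $\mu$. Take a saddle point, so that
\[\phi(\nu', \mu) \leq \phi(\nu, \mu) \leq \phi(\nu, \mu')\]
for all weightings $\nu'$ of $R$ and $\mu'$ of $B$.

Suppose that $\phi(\nu, \mu) \geq 1/2$. If more than half of the vertices of
$B$ failed to be red supports of $\nu$, then the uniform distribution on
these vertices would be a weighting $\mu'$ of $B$ with
$\phi(\nu, \mu') < 1/2$, which is impossible. If $\phi(\nu, \mu) < 1/2$, the
same argument with the roles exchanged shows that at least half of the
vertices of $R$ are blue supports of $\mu$.
\end{proof}

The supports supplied by this lemma may already have been used as leaves by
the time we need them. To prevent this we set aside in advance a small set
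which contains its share of the vertices of high density, for all
distributions at once. The reduction to distributions of small support in the
proof is a standard device (see \cite{A94}).

\begin{lemma}\label{reserve}
Fix $q$, let $n$ be large, put $\lambda = \log n$ and let
$\lambda^{-2} \leq \delta \leq 1$. Every $q$-colouring of $K_n$ has a set $X$
of at most $2 \delta n$ vertices with the following property. For any colour
$i$, any probability distribution $\nu$ on $V$ and any real $p$, if
$z \geq n/\lambda^3$ vertices satisfy $d_i(x, \nu) \geq p$, then at least
$\delta z/2$ vertices of $X$ satisfy $d_i(x, \nu) \geq p - \lambda^{-2}$.
\end{lemma}

\begin{proof}
Let $t = \lceil \lambda^6 \rceil$, and call a distribution \emph{simple} if
it is the average of $t$ point masses. There are at most $q (n+1) n^t$ sets
of the form
\[Z = \{x : d_i(x, \nu') \geq p'\}\]
with $\nu'$ simple. Put each vertex in $X$ independently with probability
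$\delta$. By Chernoff's inequality, a given $Z$ with $|Z| \geq n/\lambda^3$
has $|X \cap Z| < \delta |Z|/2$ with probability at most
$\exp(-n/(8\lambda^5))$. We may therefore fix $X$ so that
$|X| \leq 2 \delta n$ and $|X \cap Z| \geq \delta |Z|/2$ for all such $Z$.

Now let $i$, $\nu$ and $p$ be given, and form $\nu'$ from $t$ independent
samples of $\nu$. By Hoeffding's inequality, the probability that
$|d_i(x, \nu') - d_i(x, \nu)| > \lambda^{-2}/2$ for some $x$ is at most
$2n \exp(-\lambda^2/2) < 1$. Choose $\nu'$ for which this does not happen and
take $p' = p - \lambda^{-2}/2$. Then $Z$ contains all $z$ of the given
vertices, and every $x \in Z$ has $d_i(x, \nu) \geq p - \lambda^{-2}$.
\end{proof}

The last lemma of the section is the counting argument of \cite{KST54}. Here
and below, $N(A)$ denotes the set of common neighbours of $A$.

\begin{lemma}\label{kst}
Let $G$ be a bipartite graph with parts $X$ and $Y$, and let $\nu$ be a
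probability distribution on $Y$. Suppose that the average of $\nu(N(x))$ over
$x \in X$ is at least $p$, and let $a \leq p|X|$ be a positive integer. If
$A$ is a uniformly random subset of $X$ of size $a$, then
\[\E \, \nu(N(A)) \geq \left( p - \frac{a}{|X|} \right)^a.\]
\end{lemma}

\begin{proof}
A vertex of $Y$ with $u|X|$ neighbours lies in $N(A)$ with probability at
least $\max(u - a/|X|, 0)^a$. This is a convex non-decreasing function of
$u$, and the $\nu$-average of $u$ is at least $p$.
\end{proof}

\section{The Embedding Lemma}

We now define the graph from which most of $H$ will be built.

\begin{notation}
For a large real number $N$, put $L = \log N$ and
\[w = \lceil 100 \log L \rceil, \qquad
k = \left\lfloor \frac{L}{40 w} \right\rfloor, \qquad
s = \lceil L^2 \rceil, \qquad g = 100 w^2,\]
\[D = \lfloor \log (N/g) \rfloor - 14, \qquad a = D - w.\]
The hubs of the graph $F(N)$ form disjoint sets $A_1, \dots, A_k$ of size $a$
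and $B_1, \dots, B_s$ of size $w$. Its leaves form disjoint cells $C_{ij}$ of
size $g$, for $1 \leq i \leq k$ and $1 \leq j \leq s$. Each vertex of
$C_{ij}$ is joined to every vertex of $A_i \cup B_j$, and there are no other
edges.
\end{notation}

The number of leaves is $\ell = ksg \leq L^4$, and each has degree
\begin{equation}\label{degree}
D = \log N - O(\log \log \log N).
\end{equation}
Since $ka \leq kL \leq \ell/(2L)$ and $sw = \ell/(100wk) \leq \ell/(2L)$,
there are at most $\ell/L$ hubs.

\begin{lemma}\label{embed}
Let $N$ be sufficiently large. Let $G$ be a bipartite graph with parts $X$
and $Y$, where $|X| \geq \sqrt N$, and let $\nu$ be a probability
distribution on $Y$ with $\nu(y) \leq 1/N$ for all $y$. If
\[\nu(N(x)) \geq \frac12 - \frac1L\]
for every $x \in X$, then $G$ contains a copy of $F(N)$ with its hubs in $X$
and its leaves in $Y$.
\end{lemma}

\begin{proof}
All the estimates below are for large $N$. Note that $2^w$ is bounded by a
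fixed power of $L$, and that $2^{wk} \leq N^{1/40}$.

\medskip
\emph{Step 1: passing to a set of large minimum degree.}
Put $p = 1/2 - 1/L$ and $\theta_0 = p(1 - 3/D)$. Then
$0.49 \leq \theta_0 \leq 1/2$ and $\theta_0^D \geq 2^{-D}/200$. Let
$Q(\theta)$ be the $\nu$-measure of the set of vertices of $Y$ with at least
$\theta |X|$ neighbours. We claim that
\[Q(\theta) \geq (\theta_0/\theta)^D \quad \mbox{for some }
\theta \in [\theta_0, 0.51].\]
Otherwise we would have
\[p \leq \int_0^1 Q(\theta) \, d\theta
\leq \theta_0 + \frac{\theta_0}{D-1} + \left(\frac{50}{51}\right)^D
= p - \frac{2p}{D-1} + \left(\frac{50}{51}\right)^D < p.\]
Fix such a $\theta$, and let $Y_1$ be the set of vertices of $Y$ with at
least $\theta |X|$ neighbours. Since $|Y_1| \geq N Q(\theta)$,
\begin{equation}\label{size}
|Y_1| \, \theta^D \geq \frac{N 2^{-D}}{200} \geq 64 g.
\end{equation}
In particular, $|Y_1| \geq 0.51^{-D} \geq N^{0.9}$.

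\medskip
\emph{Step 2: choosing pools and blocks.}
Let $S = \lceil N^{1/3} \rceil$ and $M = \lceil 8 g \theta^{-w} \rceil$. We
choose, one pair at a time, disjoint sets $A_1, \dots, A_S \subseteq X$ of
size $a$ and disjoint sets $P_1, \dots, P_S \subseteq Y_1$ of size $M$, with
$P_i \subseteq N(A_i)$. At any stage we have used at most $N^{2/5}$ vertices
of $X$ and at most half of $Y_1$. Every vertex of $Y_1$ is therefore joined
to a proportion at least $\theta - N^{-1/10}$ of the unused vertices of $X$.
By Lemma \ref{kst} and \eqref{size}, some $a$ unused vertices of $X$ have at
least
\[\frac{|Y_1|}{2} \, \big(\theta - N^{-1/11}\big)^a
\geq \frac{|Y_1| \theta^a}{4} \geq 16 g \theta^{-w} \geq M\]
unused common neighbours in $Y_1$, so the choice can be made. We call the
sets $P_i$ \emph{pools}.

Next, choose at random a family $\B$ of $T = \lceil N^{2/5} \rceil$ disjoint
subsets of $X \setminus \bigcup_i A_i$, each of size $w$. We call these
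\emph{blocks}. Each block is a uniformly random set of size $w$, so by Lemma
\ref{kst} the expected size of $N(B) \cap P_i$ is at least
$M \theta^w/2 \geq 4g$. Fix $\B$ so that the average of $|N(B) \cap P_i|$
over all pairs $(B,i)$ is at least $4g$.

Call $(B,i)$ \emph{large} if $|N(B) \cap P_i| \geq sg$, and \emph{medium} if
$g \leq |N(B) \cap P_i| < sg$. If $\alpha$ and $\beta$ are the proportions of
large and medium pairs, then $4g \leq g + sg\beta + M\alpha$. Hence
$\alpha \geq g/M$ or $\beta \geq 1/s$.

Suppose that $\alpha \geq g/M$, so that $\alpha \geq \theta^w/16 \geq 4^{-w}$.
Apply Lemma \ref{kst} to the bipartite graph of large pairs, with
$\{1, \dots, S\}$ in the role of $X$ and the uniform distribution on $\B$. We
obtain a set $I$ of $k$ indices for which at least
\[T \left( 4^{-w} - k/S \right)^k \geq T \, 8^{-wk} \geq s\]
blocks form a large pair with every $i \in I$. Take $s$ of these blocks,
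$B_1, \dots, B_s$. For each $i \in I$ the sets $N(B_j) \cap P_i$ all have
size at least $sg$, so we can choose disjoint cells of size $g$ inside them.
This gives a copy of $F(N)$. From now on we assume that $\beta \geq 1/s$.

\medskip
\emph{Step 3: counting collisions.}
Let $\Gamma(B)$ be the set of $i$ for which $(B,i)$ is medium, and put
\[Z_j = \sum_{B \in \B} \binom{|\Gamma(B)|}{j}.\]
The average size of $\Gamma(B)$ is at least $S/s$. By Lemma \ref{kst},
\begin{equation}\label{zk}
Z_k \geq T \binom{S}{k} \left( \frac1s - \frac kS \right)^k
\geq T \, 2^{-wk} \binom{S}{k} \geq N^{3/8} \binom{S}{k}.
\end{equation}
Moreover, $\binom{u}{k-1}$ and $u - k + 1$ are both non-decreasing functions
of the non-negative integer $u$, so Chebyshev's sum inequality gives
\begin{equation}\label{ratio}
k Z_k = \sum_{B \in \B} \binom{|\Gamma(B)|}{k-1} \big( |\Gamma(B)| - k + 1 \big)
\geq \frac{S}{2s} \, Z_{k-1}.
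\end{equation}

For each set $I$ of $k$ indices, carry out the following procedure afresh.
For as long as it is possible, pick an unused block $B$ and, for every
$i \in I$, a cell of $g$ unused vertices in $N(B) \cap P_i$. If this can be
done $s$ times, then we have a copy of $F(N)$. So we may suppose that, for
every $I$, the procedure halts having used fewer than $s$ blocks and, in each
pool $P_i$ with $i \in I$, a set $W_i(I)$ of fewer than $sg$ vertices. If
$I \subseteq \Gamma(B)$ and the block $B$ was not used, then, since the
procedure halted, $N(B)$ meets $W_i(I)$ for some $i \in I$.

Call a triple $(B, J, i)$ a \emph{collision} if $|J| = k-1$, $i \notin J$,
$J \cup \{i\} \subseteq \Gamma(B)$ and $N(B)$ meets $W_i(J \cup \{i\})$. By
the previous paragraph and \eqref{zk}, the number of collisions is at least
\[Z_k - s \binom{S}{k} \geq \frac34 Z_k.\]
Write $\B_J$ for the set of blocks $B$ with $J \subseteq \Gamma(B)$, so that
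$\sum_J |\B_J| = Z_{k-1}$. The sets $J$ with $|\B_J| < N^{1/4}$ account for
at most
\[\binom{S}{k-1} S N^{1/4} \leq 2k \binom{S}{k} N^{1/4} \leq \frac14 Z_k\]
collisions. By \eqref{ratio}, there is therefore a set $J$ with
$|\B_J| \geq N^{1/4}$ which occurs in at least
\[\frac{Z_k}{2 Z_{k-1}} |\B_J| \geq \frac{S}{4sk} |\B_J|\]
collisions. Fix this $J$ and let
\[W = \bigcup_{i \notin J} W_i(J \cup \{i\}).\]
Then $|W| \leq Ssg$. Each collision $(B,J,i)$ gives a pair
$(B,y) \in \B_J \times W$ with $y \in N(B) \cap P_i$, and these pairs are
distinct because the pools are disjoint. It follows that
\[|W| \geq \frac{S}{4sk} \geq N^{1/4},\]
and that the proportion of pairs $(B,y) \in \B_J \times W$ with $y \in N(B)$
is at least
\[\frac{1}{4 s^2 k g} \geq L^{-6}.\]
In a random graph of density $1/2$ this proportion would be
$2^{-w} \leq L^{-100}$, so we have found the dense piece promised in
Section 2.

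\medskip
\emph{Step 4: embedding in the dense piece.}
We now forget the sets $A_i$ and use dependent random choice (see
\cite{FS11}). Put $\gamma = L^{-6}$ and $d = \lceil a/w \rceil + 1$. Since
$d \leq L/w + 2$ and $w \geq 100 \log L$, we have $\gamma^d \geq N^{-1/10}$.
Call a sequence of $d$ blocks from $\B_J$, with repetitions allowed,
\emph{bad} if their union has fewer than $L^4$ common neighbours in $W$.

Choose $y \in W$ uniformly at random. Let $\U$ be the set of blocks
$B \in \B_J$ with $y \in N(B)$, and let $\xi$ be the number of bad sequences
in $\U^d$. By convexity, $\E |\U|^d \geq (\gamma |\B_J|)^d$, while
\[\E \, \xi \leq |\B_J|^d \, \frac{L^4}{|W|} \leq N^{-1/8} (\gamma |\B_J|)^d.\]
So for some $y$ we have
\[|\U|^d - \tfrac12 N^{1/8} \xi \geq \tfrac12 (\gamma |\B_J|)^d.\]
For this $y$, we see that $|\U| \geq \gamma |\B_J|/2 \geq N^{1/5}$ and
$\xi \leq 2 N^{-1/8} |\U|^d$.

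Choose independently and uniformly from $\U$ a list of $d-1$ blocks for each
$1 \leq i \leq k$, and a single block $B_j$ for each $1 \leq j \leq s$. At
most $L^3$ blocks are chosen in all. The probability that two of them
coincide is at most $L^6 N^{-1/5}$. The probability that, for some $i$ and
$j$, the $i$th list followed by $B_j$ is bad is at most $2 k s N^{-1/8}$. Fix
a choice for which neither happens, and let $A_i$ now be any $a$ vertices
from the blocks in the $i$th list. Each set $A_i \cup B_j$ has at least
$L^4 \geq \ell$ common neighbours in $W$, so the cells can be chosen greedily
and we have our copy of $F(N)$.
\end{proof}

\section{Tiling in a Single Colour}

We have now only to assemble the pieces. The embedding lemma is efficient for
as long as a reasonable proportion of the vertices is unused. After that so
few vertices remain that complete bipartite graphs will do.

\begin{notation}
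For large $n$, put $\lambda = \log n$ and
\[\epsilon = \frac{1}{\log \log n}, \qquad
\zeta = \left\lceil \frac{12 n}{\lambda} \right\rceil, \qquad
a' = \lfloor \lambda - 10 \log \lambda \rfloor, \qquad
b' = \lceil \lambda^6 \rceil.\]
Let $F = F(N)$ with $N = \epsilon n/2$, and let $\ell$ be its number of
leaves. In $K_{a',b'}$ we regard the side of size $a'$ as the hubs and the
other side as the leaves. Let $H$ be the disjoint union of
\[t_1 = \left\lfloor \frac{(1 - 4\epsilon) n}{\ell} \right\rfloor
\mbox{ copies of } F \quad \mbox{and} \quad
t_2 = \left\lfloor \frac{n - 3\zeta - t_1 \ell}{b'} \right\rfloor
\mbox{ copies of } K_{a',b'}.\]
\end{notation}

The copies of $F$ have at most $n/\log N \leq 2n/\lambda$ hubs in total, and
the copies of $K_{a',b'}$ have at most $n/\lambda^5$. So $H$ has at most
$\zeta/4$ hubs. It has at most $n - 3\zeta$ leaves.

\begin{lemma}\label{tile}
If $n$ is sufficiently large, then $r(H) \leq n$.
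\end{lemma}

\begin{proof}
Take a red/blue colouring of $K_n$. We shall embed the components of $H$ one
at a time, beginning with the copies of $F$. Each step will rest on one of
the following two facts. Let $Y$ be a set of vertices with a weighting $\nu$,
and let $X$ be a set of at least $\sqrt n$ vertices, disjoint from $Y$, all
of which have density at least $1/2 - \lambda^{-2}$ with respect to $\nu$ in
a given colour.
\begin{enumerate}
\item If $|Y| \geq \epsilon n$, then there is a copy of $F$ in that colour,
with hubs in $X$ and leaves in $Y$.
\item If $|Y| \geq \zeta$, then there is a copy of $K_{a',b'}$ in that
colour, with hubs in $X$ and leaves in $Y$.
\end{enumerate}
The first is Lemma \ref{embed}. For the second, Lemma \ref{kst} gives $a'$
vertices of $X$ whose common neighbourhood has $\nu$-measure at least
$2^{-a'}/2$, and hence size at least $\zeta 2^{-a'}/4 \geq b'$.

If some set of at least $\epsilon n$ vertices has no weighting with
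$\epsilon n/2$ red supports, then, by Lemma \ref{minimax}, every set of at
least $\epsilon n$ vertices has a weighting with at least $\epsilon n/2$ blue
supports. Exchanging the colours if necessary, we may assume that
\begin{equation}\label{red}
\mbox{every set of size at least $\epsilon n$ has a weighting with at least
$\epsilon n/2$ red supports.}
\end{equation}
There are now two cases.

\medskip
\emph{Case 1: some set $R$ of size $\zeta$ has no weighting with $\zeta/2$
red supports.}
We embed $H$ in blue, with all its hubs in $R$ and all its leaves outside
$R$. At each step let $Y$ be the set of unused vertices outside $R$. We
always have $|Y| \geq 2\zeta$, and while the copies of $F$ are being embedded
we have $|Y| \geq 4 \epsilon n - \zeta \geq \epsilon n$. By Lemma
\ref{minimax} and the choice of $R$, some weighting of $Y$ has at least
$\zeta/2$ blue supports in $R$. At least $\zeta/4$ of them are unused, so the
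next component can be embedded.

\medskip
\emph{Case 2: every set of size $\zeta$ has a weighting with at least
$\zeta/2$ red supports.}
We embed $H$ in red. Let $X_1$ and $X_2$ be the sets given by Lemma
\ref{reserve} with $\delta = \epsilon$ and $\delta = \lambda^{-2}$
respectively.

The copies of $F$ will have their hubs in $X_1 \setminus X_2$ and their
leaves outside $X_1 \cup X_2$. While they are being embedded, the set $Y$ of
unused vertices outside $X_1 \cup X_2$ has size at least $\epsilon n$. By
\eqref{red}, it has a weighting with at least $\epsilon n/2$ red supports.
Therefore at least $\epsilon^2 n/4$ vertices of $X_1$ have red density at
least $1/2 - \lambda^{-2}$ with respect to this weighting. At most
$2n/\lambda^2 + \zeta/4$ of them lie in $X_2$ or have been used, which leaves
more than $\sqrt n$. So the next copy of $F$ can be embedded.

The copies of $K_{a',b'}$ will have their hubs in $X_2$ and their leaves
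outside $X_2$. At each step there are at least
$3\zeta - \zeta/4 - |X_2| \geq \zeta$ unused vertices outside $X_2$. Let $Y$
consist of $\zeta$ of them, and take a weighting of $Y$ with at least
$\zeta/2$ red supports. Then at least $3n/\lambda^3$ vertices of $X_2$ have
red density at least $1/2 - \lambda^{-2}$ with respect to it. At most
$n/\lambda^5$ vertices of $X_2$ have been used, so the next copy can again be
embedded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The upper bound follows from \eqref{count}. For the lower bound we count the
edges of $H$. It has $n - O(n/\lambda)$ leaves. By \eqref{degree}, those in
copies of $F$ have degree $\lambda - O(\log \log \log n)$. The others number
at most $5 \epsilon n$ and have degree $\lambda - O(\log \log n)$. Hence
\[e(H) \geq n \lambda - O(n) - O(n \log \log \log n) - O(\epsilon n \log \log n)
= n \log n - O(n \log \log \log n),\]
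and $f(n) \geq e(H)$ by Lemma \ref{tile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n = \rho(m)$, so that $f(n-1) < m \leq f(n)$. By Theorem \ref{inverse},
\[m = n \big( \log n + O(\log \log \log n) \big).\]
Taking logarithms, we find that $\log n = \log m - \log \log m + o(1)$, and
substituting this back gives the result.
\end{proof}

For more colours we are seeking only the leading term, and Lemma \ref{embed}
is not needed.

\begin{proof}[Proof of Theorem \ref{many}]
It is enough to show that
\[f_q(n) = (c_q + o(1)) \, n \log_q n,\]
since this may be inverted as in the last proof.

For the upper bound, take a random set $A$ which attains $c_q$. Partition the
vertices of $K_n$ into classes, one for each possible value of $A$, so that
the class of a value taken with probability $\pi$ has at most $\pi n + 1$
vertices. Give each edge a colour which belongs to the sets of both its ends.
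Every colour then touches at most $c_q n + 2^q$ vertices. So a graph with
$q$-colour Ramsey number at most $n$ has at most $c_q n + 2^q$ vertices, and
\eqref{count} gives the required bound.

For the lower bound, put $\lambda = \log n$,
$u = \lfloor \log_q (n/\lambda^{10}) \rfloor$ and
$b = \lceil \lambda^7 \rceil$. Given a $q$-colouring of $K_n$, let $X$ be the
set provided by Lemma \ref{reserve} with $\delta = \lambda^{-2}$. For each
colour $i$ separately, choose a maximal collection of disjoint copies of
$K_{u,b}$ in colour $i$, each having its side of size $u$ in $X$ and its side
of size $b$ outside $X$. Such a collection uses at most $n/\lambda^6$
vertices of $X$. For a set of colours $A$, let $V_A$ be the set of vertices
outside $X$ which are covered by the $i$th collection precisely when
$i \in A$. Call $A$ \emph{heavy} if $|V_A| \geq n/\lambda$.

We claim that any two heavy sets $A$ and $A'$, not necessarily distinct,
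intersect. Suppose not. Some colour $i$ appears on at least a $1/q$
proportion of $V_A \times V_{A'}$, and by symmetry we may assume that
$i \notin A$. Let $\nu$ be the uniform distribution on $V_A$. The average of
$d_i(x, \nu)$ over $V_{A'}$ is at least $1/q$, so at least
$\lambda^{-2} |V_{A'}| \geq n/\lambda^3$ vertices have
$d_i(x, \nu) \geq 1/q - \lambda^{-2}$. By the choice of $X$, at least
$n/(2\lambda^5)$ vertices of $X$ have $d_i(x, \nu) \geq 1/q - 2\lambda^{-2}$,
and more than $\sqrt n$ of these are not used by the $i$th collection. By
Lemma \ref{kst}, some $u$ of them have at least
\[|V_A| \left( \frac1q - \frac{3}{\lambda^2} \right)^u
\geq \frac{n}{2 \lambda q^u} \geq b\]
common neighbours of colour $i$ in $V_A$. No vertex of $V_A$ is covered by
the $i$th collection, so this contradicts its maximality.

The classes $V_A$ with $A$ heavy contain at least
$n' = n - 2n/\lambda^2 - 2^q n/\lambda$ vertices between them. The set of
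colours attached to a uniformly random one of these vertices takes non-empty,
pairwise intersecting values. By the definition of $c_q$, some collection
therefore covers at least $c_q n'$ vertices outside $X$. Thus every
$q$-colouring of $K_n$ contains $\lfloor c_q n'/b \rfloor$ disjoint copies of
$K_{u,b}$, all of one colour. Their union has
$(c_q - o(1)) \, n \log_q n$ edges, as required.
\end{proof}

\end{document}
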